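\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\ts}{\widetilde{s}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Kac's theorem for semilinear representations]{Kac's theorem for semilinear quiver representations and locally central species}
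\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kac's theorem identifies the dimension vectors of the indecomposable representations of a quiver with the positive roots of a Kac--Moody algebra. Deng--Xiao and Hubery extended it to species over finite fields. These results rely on a central base field. We study species which need not have one, but whose universal cover has one on each finite connected piece, and we prove that Kac's theorem descends from the universal cover to the species. It follows that Kac's theorem holds for semilinear representations of quivers without loops, with an arbitrary field automorphism on each arrow, over every field of positive characteristic and every field containing $\overline{\Q}$. It also follows that, in every characteristic, each generalized Cartan matrix, symmetrizable or not, belongs to a hereditary artinian ring which satisfies Kac's theorem.
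\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The link between quiver representations and root systems was discovered by Gabriel \cite{Gab72} for Dynkin quivers and established in general by Kac \cite{Kac80,Kac82}. Over an algebraically closed field, the indecomposable representations of a quiver without loops have the following properties.
\begin{enumerate}[(K1)]
\item The dimension vector of an indecomposable representation is a positive root.
\item Every positive root is the dimension vector of an indecomposable representation.
\item For a real root, this representation is unique up to isomorphism.
\end{enumerate}
We call these three statements \emph{Kac's theorem}. They make sense for any \emph{species}, that is, for a quiver with division rings at its vertices and bimodules on its arrows. Species of Dynkin and Euclidean type were studied by Dlab--Ringel \cite{DR76}, and those with two vertices by Ringel \cite{Rin76}. Kac's theorem was proved for all species over finite fields by Deng--Xiao \cite{DX03} and Hubery \cite{Hub04}. See also the recent work of Fei \cite{Fei26} on ramified species.

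These versions of Kac's theorem concern \emph{central} species, which are finite-dimensional over a central field. This excludes two natural situations. The first is that of \emph{semilinear} representations, where each arrow acts by a map which is linear only up to a prescribed field automorphism, such as a Frobenius map or a difference operator. Here classifications are known in tame situations, for example for the semilinear clannish algebras of Bennett-Tennenhaus--Crawley-Boevey \cite{BC24}. The second is that of non-symmetrizable Cartan matrices, which never come from central species. The usual proofs do not adapt to these situations. There is no variety of representations over a common field whose points could be counted. The approach through deformed preprojective algebras \cite{CB01,CBV04} needs a trace which detects dimensions, but an automorphism $\sigma$ with $\sigma(x)=x+1$ forces every $\sigma$-invariant additive functional to vanish at $1$.

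We address the problem of extending Kac's theorem beyond central species, in arbitrary characteristic. A species $\Sc$ has a \emph{universal cover} $\tS$, which is a species on a disjoint union of trees. We call $\Sc$ \emph{locally central} if each finite connected piece of $\tS$ is central. The central field may depend on the piece. Our main result is the following descent theorem.

\begin{thm}[Theorem \ref{thm:descent}]\label{thm:A}
Let $\Sc$ be a locally central species on a finite quiver without loops. If Kac's theorem holds for $\tS$, then it holds for $\Sc$. In this case, every indecomposable representation of $\Sc$ whose dimension vector is a real root is pushed down from $\tS$.
\end{thm}

On a tree, the automorphisms attached to the arrows can be absorbed into the vertices. This gives our first application.

\begin{thm}[Theorem \ref{thm:semilinear}]\label{thm:B}
Let $K$ be a field which has positive characteristic or contains $\overline{\Q}$. Let $Q$ be a finite quiver without loops, and let $\sigma=(\sigma_a)$ be any family of automorphisms of $K$ indexed by its arrows. Then Kac's theorem holds for the $\sigma$-semilinear representations of $Q$.
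\end{thm}

Thus the dimension vectors of the indecomposable representations do not depend on $\sigma$, although the representations themselves do (see Example \ref{ex:Frobenius}). The second application uses the fact that the Cartan matrix of a tree is always symmetrizable.

\begin{thm}[Theorem \ref{thm:GCM}]\label{thm:C}
Let $C$ be a generalized Cartan matrix and let $p$ be a prime or zero. There is a hereditary artinian ring of characteristic $p$ with Cartan matrix $C$ for which Kac's theorem holds.
\end{thm}

The push-down functor and its basic properties come from the covering theory of Gabriel \cite{Gab81}, Gordon--Green \cite{GG82} and Dowbor--Skowro\'nski \cite{DS87}. For linear representations, Franzen--Weist \cite{FW18} compare a quiver with its cover by torus localization. Two arguments replace localization here. The first shows that an indecomposable representation degenerates to a graded one which is still indecomposable (Proposition \ref{prop:degeneration}). It is modelled on the lattice modifications of Langton \cite{Lan75} and Ribet \cite{Rib76}. The second uses the locality of reflections to show that an indecomposable representation attached to a real root is already graded (Proposition \ref{prop:real}).

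\begin{remark}
We do not prove Kac's theorem for species over arbitrary division rings. However, local centrality is used only to descend (K1). The descent of (K2) and (K3) holds for every species.
\end{remark}

\subsection*{Organization}
Section \ref{sec:prelim} fixes our conventions on roots and species. In Section \ref{sec:cover}, we compare the roots and representations of a species with those of its universal cover, and we treat real roots. Section \ref{sec:degeneration} contains the degeneration argument and the proof of Theorem \ref{thm:A}. In Section \ref{sec:applications}, we deduce Theorems \ref{thm:B} and \ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

All quivers have no loops, and each vertex meets finitely many arrows. Multiple arrows and oriented cycles are allowed. Distances and connectedness refer to the underlying graph.

\subsection{Root systems}
A \emph{generalized Cartan matrix} on a finite set $I$ is an integer matrix $C=(c_{ij})$ with $c_{ii}=2$ and $c_{ij}\le 0$ for $i\neq j$, such that $c_{ij}=0$ if and only if $c_{ji}=0$. Let $(e_i)$ be the standard basis of $\Z^I$. For $\alpha\in\Z^I$, put
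\[
\langle\alpha,i\rangle=\sum_j c_{ij}\alpha_j \qquad\text{and}\qquad s_i(\alpha)=\alpha-\langle\alpha,i\rangle e_i .
\]
The reflections $s_i$ generate the Weyl group $W$. The \emph{height} of $\alpha$ is $\sum_i\alpha_i$. Let $\Delta=\Delta_+\sqcup(-\Delta_+)$ be the set of roots of the Kac--Moody algebra of $C$. The roots $w(e_i)$ with $w\in W$ are \emph{real}, and the others are \emph{imaginary}. We use the following facts from \cite[Chapters 1, 3 and 5]{Kac90}, none of which requires symmetrizability.
\begin{enumerate}[(R1)]
\item The set $\Delta$ is $W$-invariant. Every root has connected support, and the only roots proportional to $e_i$ are $\pm e_i$. Non-zero multiples of imaginary roots are imaginary roots.
\item A non-zero vector $\alpha\ge 0$ with connected support and with $\langle\alpha,i\rangle\le 0$ for all $i$ is a root.
\item If $\alpha\in\Delta_+$ and $\langle\alpha,i\rangle<0$, then $\alpha+e_i\in\Delta_+$.
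\item Every positive root of height at least $2$ has the form $\beta+e_i$ with $\beta\in\Delta_+$.
\end{enumerate}
The roots supported on a subset of $I$ are the roots of the corresponding submatrix, and likewise for real roots. So if $I$ is infinite and each row of $C$ has finitely many non-zero entries, we may define $\Delta$ as the union of the root systems of the finite subsets of $I$. Properties (R1)--(R4) remain true.

\subsection{Species}
A \emph{species} $\Sc$ on a quiver $Q$ consists of a division ring $D_i$ for each vertex $i$ and a non-zero $D_j$-$D_i$-bimodule $X_a$ for each arrow $a\colon i\to j$. We require $X_a$ to be finite-dimensional on both sides. The \emph{Cartan matrix} of $\Sc$ is given by $c_{ii}=2$ and
\[
c_{ij}=-\sum_a\dim_{D_i}X_a\qquad(i\neq j),
\]
where $a$ runs over the arrows joining $i$ and $j$, in either direction. The \emph{roots} of $\Sc$ are those of this matrix.

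A \emph{representation} $M$ of $\Sc$ consists of finite-dimensional left $D_i$-spaces $M_i$ and of $D_j$-linear maps $M_a\colon X_a\otimes_{D_i}M_i\to M_j$. A morphism $f\colon M\to N$ is a family of $D_i$-linear maps $f_i$ with $f_jM_a=N_af_i$. Here and below, $N_af_i$ stands for $N_a\circ(\mathrm{id}\otimes f_i)$. The \emph{dimension vector} of $M$ is $\dv M=(\dim_{D_i}M_i)_i$. We call $M$ \emph{finite} if almost all $M_i$ vanish. Finite representations have finite length. On an infinite quiver, statements (K1)--(K3) refer to finite representations, so they hold if and only if they hold on every finite connected subquiver.

If $Q$ is finite and has no oriented cycles, the representations of $\Sc$ are the finitely generated modules over the tensor ring of $\bigoplus_aX_a$ over $\prod_iD_i$. This ring is hereditary and artinian on both sides, and $\dv M$ records the multiplicities of the composition factors of $M$. By the Cartan matrix of this ring, we mean that of $\Sc$.

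A species on a finite quiver is \emph{central} if there is a field $F$ such that all $D_i$ are finite-dimensional $F$-algebras and the left and right actions of $F$ agree on each $X_a$. In this case the matrix $([D_i:F]\,c_{ij})$ is symmetric, and morphism spaces are finite-dimensional over $F$.

\subsection{Two lemmas on modules of finite length}
We will use the following standard results.

\begin{lemma}[Harada--Sai \cite{HS70}]\label{lem:HS}
A composition of $2^n-1$ non-isomorphisms between indecomposable modules of length at most $n$ is zero.
\end{lemma}

\begin{lemma}\label{lem:End}
Let $0\to B\to E\to A\to 0$ be an exact sequence of representations of a species which is central over $F$. Then $\dim_F\End(E)\le\dim_F\End(A\oplus B)$, and the inequality is strict if the sequence does not split.
\end{lemma}

\begin{proof}
Write $[X,Y]=\dim_F\Hom(X,Y)$. By left exactness, $[E,E]\le[A,E]+[B,E]$, and $[X,E]\le[X,A]+[X,B]$ for every $X$. If the sequence does not split, the last inequality is strict for $X=A$, since $\mathrm{id}_A$ does not lift to $E$.
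\end{proof}

\section{The universal cover}\label{sec:cover}

In this section, we define the universal cover and show that its roots map onto those of the species. We then use the push-down functor to describe the indecomposable representations attached to real roots. We fix an arbitrary species $\Sc$ on a finite quiver $Q$.

\subsection{Definition and roots}
Let $G$ be the free group on the arrows of $Q$. The quiver $\tQ$ has vertices $(i,g)$, for $i$ a vertex of $Q$ and $g\in G$, and an arrow
\[
(a,g)\colon(i,g)\longrightarrow(j,ga)
\]
for each arrow $a\colon i\to j$ and each $g\in G$. It is a disjoint union of trees, and $G$ acts freely on it by left multiplication. Let $\pi\colon\tQ\to Q$ be the projection. The \emph{universal cover} $\tS$ is the species on $\tQ$ with $D_{(i,g)}=D_i$ and $X_{(a,g)}=X_a$. We write $\widetilde\Delta_+$ for its set of positive roots.

\begin{defn}
The species $\Sc$ is \emph{locally central} if the restriction of $\tS$ to every finite connected subquiver of $\tQ$ is central.
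\end{defn}

For a vector $\alpha$ on $Q$, let $\pi^*\alpha=\alpha\circ\pi$. For a finitely supported vector $\gamma$ on $\tQ$, let $\pi_*\gamma$ be obtained by summing over the fibres of $\pi$. An arrow of $Q$ at a vertex $i$ lifts uniquely at each vertex above $i$. Hence
\begin{equation}\label{eq:pairing}
\langle\pi_*\gamma,i\rangle=\sum_{\pi(u)=i}\langle\gamma,u\rangle
\qquad\text{and}\qquad
\langle\pi^*\alpha,u\rangle=\langle\alpha,\pi(u)\rangle .
\end{equation}

The vertices above $i$ are pairwise non-adjacent. For any integer-valued function $\gamma$ on the vertices of $\tQ$, define $\ts_i\gamma$ by replacing $\gamma_u$ with $\gamma_u-\langle\gamma,u\rangle$ at every vertex $u$ above $i$. The operator $\ts_i$ is a linear involution which commutes with $G$. By \eqref{eq:pairing}, we have
\[
\pi_*\ts_i=s_i\pi_*\qquad\text{and}\qquad\ts_i\pi^*=\pi^*s_i .
\]
On a finitely supported vector, $\ts_i$ acts as a finite product of reflections $s_u$. So it permutes the roots of $\tS$ and preserves the real ones. By (R1), the only positive roots which it sends to negative roots are the $e_u$ with $\pi(u)=i$. Given an expression of $w\in W$ as a product of reflections $s_i$, we write $\tw$ for the corresponding product of the $\ts_i$.

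\begin{prop}\label{prop:roots}
We have $\pi_*(\widetilde\Delta_+)=\Delta_+$. The positive roots above a real root are real and form a single $G$-orbit.
\end{prop}

\begin{proof}
Let $\gamma\in\widetilde\Delta_+$. We show that $\alpha=\pi_*\gamma$ is a root by induction on the height. This is clear in height $1$, so assume that the height is at least $2$. The support of $\alpha$ is connected. If $\langle\alpha,i\rangle\le 0$ for all $i$, then $\alpha$ is a root by (R2). If $\langle\alpha,i\rangle>0$, then $\ts_i\gamma$ is a positive root of smaller height. Its image $s_i\alpha$ is a root by induction, and hence so is $\alpha$.

Conversely, let $\alpha\in\Delta_+$. We construct a positive root above $\alpha$, again by induction, and we may assume that the height is at least $2$. If $\langle\alpha,i\rangle>0$ for some $i$, we lift $s_i\alpha$ and apply $\ts_i$. Otherwise, we use (R4) to write $\alpha=\beta+e_i$, and we choose $\gamma\in\widetilde\Delta_+$ above $\beta$. We have $\langle\beta,i\rangle=\langle\alpha,i\rangle-2<0$. By \eqref{eq:pairing}, there is a vertex $u$ above $i$ with $\langle\gamma,u\rangle<0$. Then $\gamma+e_u$ is a root above $\alpha$ by (R3).

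Finally, let $\gamma\in\widetilde\Delta_+$ lie above $w(e_i)$. The root $\tw^{-1}\gamma$ has entries of constant sign and lies above $e_i$, so it equals $e_u$ for some $u$ above $i$. Thus $\gamma=\tw(e_u)$ is real. The last assertion follows since $G$ is transitive on the vertices above $i$ and commutes with $\tw$.
\end{proof}

\subsection{Push-down and pull-up}
For a finite representation $Z$ of $\tS$, its \emph{push-down} $\pi_*Z$ is the representation of $\Sc$ with $(\pi_*Z)_i=\bigoplus_gZ_{(i,g)}$. For a representation $M$ of $\Sc$, its \emph{pull-up} $\pi^*M$ is given by $(\pi^*M)_{(i,g)}=M_i$ and $(\pi^*M)_{(a,g)}=M_a$. Both functors are exact. They act on dimension vectors by the maps $\pi_*$ and $\pi^*$ above. Writing $gZ$ for the translate of $Z$ by $g$, we have a natural isomorphism
\begin{equation}\label{eq:pullpush}
\pi^*\pi_*Z\cong\bigoplus_{g\in G}gZ .
\end{equation}

A linear map between $G$-graded spaces has \emph{degree} $s$ if it sends the part of degree $g$ to the part of degree $sg$, for all $g$. An endomorphism of $\pi_*Z$ is a finite sum of homogeneous components, and its component of degree $s$ is a morphism $sZ\to Z$. The next lemma is classical for algebras over a field \cite{Gab81,GG82,DS87}. We include a proof, since we have no base field.

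\begin{lemma}\label{lem:pushdown}
Let $Z$ be a finite indecomposable representation of $\tS$.
\begin{enumerate}[(a)]
\item The representation $\pi_*Z$ is indecomposable.
\item If $Z$ is a direct summand of $\pi^*M$, then $\pi_*Z$ is a direct summand of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\ne 1$, the representations $sZ$ and $Z$ have different supports, because $G$ is torsion-free and acts freely. So they are not isomorphic. Let $J\subseteq\End(\pi_*Z)$ be the set of sums of homogeneous components which are not isomorphisms. Since the translates of $Z$ are indecomposable, $J$ is an ideal. It is nilpotent by Lemma \ref{lem:HS}, and the quotient is the division ring $\End(Z)/\operatorname{rad}\End(Z)$. This proves (a). It also shows that an endomorphism of $\pi_*Z$ is invertible whenever its component of degree $1$ is.

For (b), choose $f\colon Z\to\pi^*M$ and $f'\colon\pi^*M\to Z$ with $f'f=\mathrm{id}$. The maps $f_{(i,g)}$ are the components of a morphism $\pi_*Z\to M$, and the maps $f'_{(i,g)}$ are the components of a morphism $M\to\pi_*Z$. The component of degree $1$ of their composition is $f'f$. So the composition is invertible.
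\end{proof}

\subsection{Real roots}
The following argument rests on the fact that the value of $\ts_i\gamma$ at a vertex depends only on the values of $\gamma$ at that vertex and at its neighbours.

\begin{prop}\label{prop:real}
Suppose that $\tS$ satisfies \emph{(K1)}. Let $M$ be an indecomposable representation of $\Sc$ whose dimension vector $\alpha$ is a real root. Then $M\cong\pi_*Z$ for a finite indecomposable representation $Z$ of $\tS$.
\end{prop}

\begin{proof}
Choose $w=s_{i_l}\cdots s_{i_1}$ and a vertex $i$ with $w(\alpha)=-e_i$. Fix a vertex $u$ above $i$, and let $\Omega$ be the full subquiver of $\tQ$ on the vertices at distance at most $2l+1$ from $u$. Decompose the restriction of $\pi^*M$ to $\Omega$ into indecomposable summands $Z_1,\dots,Z_r$. The value of $\tw\gamma$ at $u$ depends only on the values of $\gamma$ within distance $l$ of $u$. Therefore
\[
\sum_{t=1}^r(\tw\,\dv Z_t)_u=(\tw\,\pi^*\alpha)_u=(w\alpha)_i=-1 .
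\]
So one of the summands, say $Z$ with dimension vector $\gamma$, satisfies $(\tw\gamma)_u<0$.

By (K1), the vector $\gamma$ is a positive root, and so $\tw\gamma$ is a negative root. Let $m$ be the least index for which $\ts_{i_m}\cdots\ts_{i_1}\gamma$ is negative. Then $\ts_{i_{m-1}}\cdots\ts_{i_1}\gamma=e_v$ for some vertex $v$. Both $\gamma$ and $\tw\gamma$ are obtained from $e_v$ by applying at most $l$ of the operators $\ts_j$. Hence both are supported within distance $l$ of $v$. Since $u$ lies in the support of $\tw\gamma$, the support of $Z$ lies within distance $2l$ of $u$.

Consider the idempotent endomorphism of $(\pi^*M)|_\Omega$ which projects onto $Z$. It vanishes at the vertices at distance $2l+1$ from $u$, and these are the only vertices of $\Omega$ with a neighbour outside $\Omega$. So it extends by zero to an endomorphism of $\pi^*M$, and $Z$ is a direct summand of $\pi^*M$. By Lemma \ref{lem:pushdown}, the representation $\pi_*Z$ is a non-zero direct summand of $M$, hence is isomorphic to $M$.
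\end{proof}

\section{Degeneration to a graded representation}\label{sec:degeneration}

For imaginary roots, an indecomposable representation need not be a push-down. We show in this section that it can always be replaced by an indecomposable push-down with the same dimension vector. From now on, we assume that $\Sc$ is locally central.

\subsection{A numerical invariant}
Fix an integer $n\ge 1$. For each vertex $i$ of $Q$, let $\Omega_i$ be the full subquiver of $\tQ$ on the vertices at distance at most $n$ from $(i,1)$. Choose a field $F_i$ over which the restriction of $\tS$ to $\Omega_i$ is central. For a representation $N$ of $\Sc$, put
\[
\mu(N)=\sum_i\dim_{F_i}\End\big((\pi^*N)|_{\Omega_i}\big).
\]
This is a non-negative integer which depends only on the isomorphism class of $N$.

\begin{lemma}\label{lem:mu}
Let $0\to B\to E\to A\to 0$ be a non-split exact sequence of finite representations of $\tS$, where $E$ has length at most $n$. Then $\mu(\pi_*E)<\mu(\pi_*A\oplus\pi_*B)$.
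\end{lemma}

\begin{proof}
The sequence is the direct sum of its restrictions to the connected components of the support of $E$. One of these restrictions does not split. The corresponding component has at most $n$ vertices, so some translate of it is contained in some $\Omega_i$. By \eqref{eq:pullpush}, the translate of this restriction is a direct summand of the exact sequence
\[
0\longrightarrow(\pi^*\pi_*B)|_{\Omega_i}\longrightarrow(\pi^*\pi_*E)|_{\Omega_i}\longrightarrow(\pi^*\pi_*A)|_{\Omega_i}\longrightarrow 0 ,
\]
which therefore does not split. Lemma \ref{lem:End} gives a strict inequality for this $i$ and a weak inequality for all the others.
\end{proof}

\subsection{Weighted representations}
A free group admits a total order which is invariant under left and right multiplication \cite{Neu49}. Fix such an order on $G$. After composing it with an automorphism of $G$ which inverts some of the generators, we may assume that $a<1$ for every arrow $a$.

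Let $M$ be a representation of $\Sc$, equipped with decompositions $M_i=\bigoplus_{g\in G}M_{i,g}$ into $D_i$-subspaces. For $s\in G$, the \emph{part of excess $s$} of $M_a$ is the sum, over all $g$, of its components
\[
X_a\otimes M_{i,g}\longrightarrow M_{j,sga}.
\]
If $h$ has degree $t$ and $\varphi$ has excess $s$, then $h\varphi$ has excess $ts$ and $\varphi h$ has excess $st$.

\begin{defn}
We say that $M$, with these decompositions, is \emph{weighted} if every non-zero part of every $M_a$ has excess at least $1$. In this case, $\gr M$ is the finite representation of $\tS$ formed by the spaces $M_{i,g}$ and the parts of excess $1$.
\end{defn}

We have $\pi_*\dv\gr M=\dv M$. Every representation can be weighted: if we place all its spaces in degree $1$, then $M_a$ has excess $a^{-1}>1$.

\begin{prop}\label{prop:degeneration}
Let $M$ be an indecomposable representation of $\Sc$. Then there is a finite indecomposable representation $Z$ of $\tS$ with $\pi_*\dv Z=\dv M$.
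\end{prop}

\begin{proof}
Define $\mu$ using the length $n$ of $M$. Among all weighted representations isomorphic to $M$, choose one for which $\mu(\pi_*\gr M)$ is minimal, and call it $M$ again. We claim that $Z=\gr M$ is indecomposable. Suppose instead that $Z=A\oplus B$ with $A$ and $B$ non-zero. Then each $M_i$ is the direct sum of two graded subspaces $A_i$ and $B_i$.

Let $\mathcal X$ be the set of representations $N$ on the same graded spaces $A_i\oplus B_i$ which are weighted, are isomorphic to $M$, and satisfy $\gr N=Z$. It contains $M$. For $N\in\mathcal X$, write
\[
N_a=\begin{pmatrix}P_a&\eta_a\\ \xi_a&R_a\end{pmatrix},
\]
where $\xi_a$ is the block from $A$ to $B$. The parts of excess $1$ of $P_a$ and $R_a$ are the structure maps $A_a$ and $B_a$ of $A$ and $B$. All non-zero parts of $\xi_a$ and $\eta_a$ have excess greater than $1$.

Suppose that $\xi\neq 0$, and let $s>1$ be the least excess which occurs in the maps $\xi_a$. We show that $s$ can be increased without changing $\eta$. Let $\xi_a^{[s]}$ be the part of excess $s$ of $\xi_a$. Regrade the spaces $A_i$ by moving the part of degree $g$ to degree $sg$, and keep the grading of the spaces $B_i$. A part of excess $t$ of $P$, $\eta$, $\xi$ or $R$ acquires excess
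\[
sts^{-1},\qquad st,\qquad ts^{-1}\qquad\text{or}\qquad t,
\]
respectively. So $N$ is weighted for the new grading too, and its associated graded representation $E$ has the structure maps
\[
\begin{pmatrix}A_a&0\\ \xi_a^{[s]}&B_a\end{pmatrix}.
\]
Thus there is an exact sequence $0\to B\to E\to sA\to 0$. We have $\pi_*(sA)=\pi_*A$, and $\mu(\pi_*E)\ge\mu(\pi_*Z)$ by minimality. By Lemma \ref{lem:mu}, the sequence splits. Hence there are $D_i$-linear maps $h_i\colon A_i\to B_i$, of degree $s$ for the original grading, such that
\begin{equation}\label{eq:coboundary}
\xi_a^{[s]}=h_jA_a-B_ah_i\qquad\text{for all }a\colon i\to j .
\end{equation}

We return to the original grading and define a representation $N'\cong N$ by
\[
N'_a=\begin{pmatrix}1&0\\ -h_j&1\end{pmatrix}N_a\begin{pmatrix}1&0\\ h_i&1\end{pmatrix}
=\begin{pmatrix}P_a+\eta_ah_i&\eta_a\\ \xi_a+R_ah_i-h_jP_a-h_j\eta_ah_i&R_a-h_j\eta_a\end{pmatrix}.
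\]
The terms added on the diagonal have excess greater than $1$. In the lower left block, all parts have excess at least $s$, and the part of excess $s$ vanishes by \eqref{eq:coboundary}. So $N'$ belongs to $\mathcal X$, it has the same block $\eta$ as $N$, and its block $\xi$ involves only excesses greater than $s$.

The graded spaces are fixed, so only finitely many excesses can occur. After finitely many such steps, we reach an element of $\mathcal X$ with $\xi=0$. We now apply the same procedure with the roles of $A$ and $B$ exchanged. It leaves $\xi$ unchanged, and it ends at an element of $\mathcal X$ with $\xi=0$ and $\eta=0$. This representation is decomposable and is isomorphic to $M$, a contradiction.
\end{proof}

\subsection{The descent theorem}
We can now combine the results above.

\begin{thm}\label{thm:descent}
Let $\Sc$ be a locally central species on a finite quiver. If $\tS$ satisfies \emph{(K1)--(K3)}, then so does $\Sc$. In this case, the indecomposable representation attached to a positive real root is a push-down.
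\end{thm}

\begin{proof}
Let $M$ be an indecomposable representation of $\Sc$. By Proposition \ref{prop:degeneration} and (K1) for $\tS$, its dimension vector lies in $\pi_*(\widetilde\Delta_+)$. This set is $\Delta_+$ by Proposition \ref{prop:roots}, which proves (K1).

A root $\alpha\in\Delta_+$ is the image of a positive root of $\tS$. The latter is the dimension vector of a finite indecomposable representation $Z$. By Lemma \ref{lem:pushdown}, the representation $\pi_*Z$ is indecomposable, and it has dimension vector $\alpha$. This proves (K2).

Finally, let $M$ and $M'$ be indecomposable, with the same real root as dimension vector. By Proposition \ref{prop:real}, we have $M\cong\pi_*Z$ and $M'\cong\pi_*Z'$ with $Z$ and $Z'$ indecomposable. By Proposition \ref{prop:roots}, the roots $\dv Z$ and $\dv Z'$ are real and lie in the same $G$-orbit. By (K3) for $\tS$, the representation $Z'$ is isomorphic to a translate of $Z$. Hence $M\cong M'$.
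\end{proof}

\section{Applications}\label{sec:applications}

We apply the descent theorem to two classes of species. In both cases, the finite connected pieces of the universal cover can be untwisted, and Kac's theorem for them follows from known results.

\subsection{Semilinear representations}
Let $K$ be a field, let $Q$ be a finite quiver, and let $\sigma_a$ be an automorphism of $K$ for each arrow $a$. A \emph{$\sigma$-semilinear representation} of $Q$ consists of finite-dimensional $K$-spaces $M_i$ and additive maps $M_a\colon M_i\to M_j$ such that $M_a(cm)=\sigma_a(c)M_a(m)$ for $c\in K$. These are the representations of the species with $D_i=K$ and $X_a=K$, where the right action on $X_a$ is twisted by $\sigma_a$. Its Cartan matrix is that of $Q$.

We first record the linear case for the fields we need.

\begin{lemma}\label{lem:linear}
Suppose that $K$ has positive characteristic or contains $\overline\Q$. Then the linear representations of a finite quiver over $K$ satisfy \emph{(K1)--(K3)}.
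\end{lemma}

\begin{proof}
Let $K_0\subseteq K$ be $\F_p$ or $\overline\Q$. For each positive root $\gamma$, there is an absolutely indecomposable representation $Y_\gamma$ over $K_0$ of dimension vector $\gamma$. Over $\overline\Q$, this is Kac's theorem. Over $\F_p$, the number of such representations is the value at $p$ of the Kac polynomial of $\gamma$. This polynomial is non-zero \cite{Kac83} and has non-negative coefficients \cite{HLR13}. The representations $Y_\gamma\otimes K$ give (K2).

Let $Z$ be indecomposable over $K$. The indecomposable summands of $Z\otimes\overline K$ are conjugate under $\operatorname{Aut}(\overline K/K)$. So they have the same dimension vector $\gamma$, which is a positive root by Kac's theorem over $\overline K$. Write $\dv Z=m\gamma$. If $\gamma$ is imaginary, then $m\gamma$ is an imaginary root. If $\gamma$ is real, then $Z\otimes\overline K\cong(Y_\gamma\otimes\overline K)^m$. By the Noether--Deuring theorem, $Z\cong(Y_\gamma\otimes K)^m$, and so $m=1$. This proves (K1) and (K3).
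\end{proof}

\begin{thm}\label{thm:semilinear}
Suppose that $K$ has positive characteristic or contains $\overline\Q$. Then the $\sigma$-semilinear representations of $Q$ satisfy \emph{(K1)--(K3)} for every family $\sigma$.
\end{thm}

\begin{proof}
Let $\Omega$ be a finite connected subquiver of $\tQ$. Since $\Omega$ is a tree, we can choose automorphisms $\tau_u$ of $K$, indexed by its vertices, such that $\tau_v=\sigma_a\tau_u$ for each arrow $u\to v$ above $a$. Make $D_u$ a $K$-algebra through $\tau_u$. Then the two actions of $K$ agree on each bimodule, and the representations of $\tS$ on $\Omega$ become the linear representations of $\Omega$ over $K$. So the species is locally central, and its cover satisfies (K1)--(K3) by Lemma \ref{lem:linear}. We conclude by Theorem \ref{thm:descent}.
\end{proof}

\subsection{Arbitrary Cartan matrices}
To realize a non-symmetrizable matrix, we need a field which is isomorphic to some of its proper finite extensions. We will choose it so that it behaves like a finite field.

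Fix a prime or zero $p$. Let $\ell_n=p$ if $p>0$, and let $\ell_n$ be the $n$-th prime if $p=0$. For $r\in\Q_{>0}$, the number $r\,n!$ is an integer for all large $n$. Fixing a non-principal ultrafilter $\mathcal U$ on the positive integers, we may therefore form the ultraproduct
\[
K_r=\prod_{\mathcal U}\F_{\ell_n^{\,r\,n!}} .
\]
It is a pseudo-finite field of characteristic $p$. For each positive integer $m$, we have an inclusion $K_r\subseteq K_{mr}$ of degree $m$. We regard the family $\mathcal K=(K_r)_r$, with these inclusions, as a many-sorted first-order structure. For $q\in\Q_{>0}$, let $\mathcal K(q)$ be the structure whose sort $r$ is $K_{qr}$.

\begin{lemma}\label{lem:fields}
After replacing $\mathcal K$ by a suitable ultrapower, we have $\mathcal K\cong\mathcal K(q)$ for all $q\in\Q_{>0}$.
\end{lemma}

\begin{proof}
For every $d$, the integer $r\,n!$ is divisible by $d$ when $n$ is large. So each $K_r$ contains an algebraic closure of its prime field. By a theorem of Ax \cite{Ax68}, two pseudo-finite fields are elementarily equivalent if their subfields of algebraic elements over the prime field are isomorphic. Hence all the $K_r$ are elementarily equivalent.

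A sentence about $\mathcal K$ involves finitely many sorts, which we may write as $m_1r,\dots,m_kr$ with integers $m_t$. A pseudo-finite field has a unique extension of each degree. So the diagram of the fields $K_{m_tr}$ is determined by $K_r$ up to isomorphism, and it can be interpreted in $K_r$ by quantifying over irreducible polynomials. The sentence is thus equivalent to a sentence about the field $K_r$. The same translation works for $\mathcal K(q)$ and $K_{qr}$. It follows that $\mathcal K$ and $\mathcal K(q)$ are elementarily equivalent.

By Shelah's theorem \cite{She71}, for any cardinal there is a single ultrafilter for which elementarily equivalent structures of at most that cardinality have isomorphic ultrapowers. We use such an ultrafilter.
\end{proof}

\begin{thm}\label{thm:GCM}
Let $C$ be a generalized Cartan matrix, and let $Q$ be any quiver with one arrow between $i$ and $j$ when $c_{ij}<0$, and no other arrows. There is a species of fields of characteristic $p$ on $Q$ which has Cartan matrix $C$ and satisfies \emph{(K1)--(K3)}. If $Q$ has no oriented cycles, its tensor ring is hereditary and artinian.
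\end{thm}

\begin{proof}
Let $\mathcal K$ be as in Lemma \ref{lem:fields}. For an arrow $a\colon i\to j$, put $m_a=|c_{ij}|$ and $q_a=c_{ij}/c_{ji}$, and choose an isomorphism $\sigma_a\colon\mathcal K\to\mathcal K(q_a)$. Set $D_i=K_1$ for all $i$, and set $X_a=K_{m_a}$. The field $D_i$ acts on $X_a$ through the inclusion, and $D_j$ acts through
\[
K_1\xrightarrow{\ \sigma_a\ }K_{q_a}\subseteq K_{m_a}.
\]
The dimensions of $X_a$ over $D_i$ and $D_j$ are $|c_{ij}|$ and $m_a/q_a=|c_{ji}|$. So this species $\Sc$ has Cartan matrix $C$.

Let $\Omega$ be a finite connected subquiver of $\tQ$. Since it is a tree, we can choose numbers $r_u\in\Q_{>0}$ and isomorphisms $\tau_u\colon\mathcal K\to\mathcal K(r_u)$ such that $r_v=r_uq_a$ and $\tau_v=\tau_u\sigma_a$ for each arrow $b\colon u\to v$ above $a$. Use $\tau_u$ to identify $D_u$ with $K_{r_u}$ and $X_b$ with $K_{r_um_a}$. Both actions on $X_b$ are then given by inclusions. All these fields are finite extensions of $K_r$ for a suitable $r$. Hence $\Sc$ is locally central.

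Fix a dimension vector $\gamma$ on $\Omega$. The existence of an indecomposable representation of dimension vector $\gamma$, and its uniqueness up to isomorphism, are first-order statements about these finitely many fields and inclusions. Indeed, representations, idempotent endomorphisms and isomorphisms are all described by matrices of bounded size. For large $n$, the corresponding finite fields form a species on $\Omega$ with the same Cartan matrix. Species over finite fields satisfy (K1)--(K3) by \cite{DX03,Hub04}. By \L o\'s's theorem, so does the restriction of $\tS$ to $\Omega$. We conclude by Theorem \ref{thm:descent}.
\end{proof}

For linear representations over an algebraically closed field, Kac also proved that each imaginary root has infinitely many indecomposable representations. We have left this statement out of (K1)--(K3) because it fails for semilinear representations, as the following example shows.

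\begin{example}\label{ex:Frobenius}
Let $Q$ be the Kronecker quiver, with arrows $a,b\colon 1\to 2$, and let $K=\overline\F_p$. Take $\sigma_a$ to be the identity and $\sigma_b$ to be the Frobenius map. A representation of dimension vector $(1,1)$ is a pair of scalars $(x,y)$. A change of bases replaces it by $(g_2xg_1^{-1},\,g_2yg_1^{-p})$. So the imaginary root $(1,1)$ has exactly three indecomposable representations, given by $(1,0)$, $(0,1)$ and $(1,1)$. The last one is not a push-down, so Proposition \ref{prop:real} does not extend to imaginary roots.

Now consider the dimension vector $(n,n)$ with $n\ge 2$. If $M_a$ and $M_b$ are bijective, then $M_a^{-1}M_b$ is a bijective Frobenius-semilinear operator, and it has a basis of fixed vectors by Lang's theorem. Hence $M$ is a direct sum of $n$ copies of the representation $(1,1)$. In particular, the Jordan blocks with non-zero eigenvalue, which are indecomposable in the linear case, become decomposable. The root $(n,n)$ still occurs, as Theorem \ref{thm:semilinear} predicts. It is realized by the push-down of a representation which is one-dimensional at $2n$ consecutive vertices of $\tQ$ and has non-zero maps between them.
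\end{example}

\end{document}
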